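\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\E}{\mathds{E}}
\DeclareMathOperator{\pr}{\mathds{P}}
\newcommand{\ind}{\mathds{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cC}{\mathcal{C}}\newcommand{\cE}{\mathcal{E}}
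\newcommand{\cF}{\mathcal{F}}\newcommand{\cL}{\mathcal{L}}\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}\newcommand{\cV}{\mathcal{V}}\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dR}{\mathds{R}}\newcommand{\dT}{\mathds{T}}\newcommand{\dZ}{\mathds{Z}}
\newcommand{\oT}{\overline T}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\wto}{\Rightarrow}
\renewcommand{\le}{\leqslant}\renewcommand{\ge}{\geqslant}

\title[Characterization of Mean-field Fluctuations]{A Characterization of Mean-field Fluctuations for First-Passage Percolation with Symmetric Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine which symmetric Markov kernels on $N$ vertices give first-passage percolation with Weibull weights the passage-time limit of the complete graph. No kernel is asymptotically faster than the complete graph. The limit is attained if and only if the associated branching random walk has two properties: it is mixed at time $\log N$, and until shortly before that time almost every particle descends from a line of first arrivals. In that case the passage time, hopcount and geodesic are jointly approximated in total variation by the mean-field variable and an independent random walk of independent length. This replaces the sufficient conditions of Dey and Kim by necessary and sufficient ones. We deduce sharp thresholds for the spectral gap, for the degree of pseudo-random regular graphs and for the range of spread-out cycles. We also find the limit law of long-range first-passage percolation on the torus at the critical exponent, where the mean-field law acquires a random shift.
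\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
In first-passage percolation (FPP), which goes back to Hammersley and Welsh~\cite{HW65}, the edges of a graph receive independent random lengths and one asks for the length and shape of shortest paths. The complete graph is the solvable reference case. Janson~\cite{Jan99} found the limit law of the distance between two vertices for exponential lengths. Bhamidi and van der Hofstad~\cite{BvdH12} did so for Weibull lengths, together with a central limit theorem for the hopcount, the number of edges of the shortest path.

Several spatial models behave in the same way. Following work of Chatterjee and Dey~\cite{CD16} on $\dZ^d$, van der Hofstad and Lodewijks~\cite{vdHL23} obtained mean-field first-order asymptotics for long-range FPP on the torus. Dey and Kim obtained mean-field fluctuations on spread-out cycles of macroscopic range~\cite{DK26a}. In~\cite{DK26b} they then considered all models whose edge hazards form a symmetric Markov kernel $P_N$ on $N$ vertices, and asked which kernels have the limits of the complete graph. Their main theorem shows that it suffices to have
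\begin{align}\label{eq:DK}
\|P_N-\Pi_N\|_{2\to2}\le1-\eta
\quad\text{and}\quad
\max_xP_N^{2r}(x,x)\le C/N
\end{align}
with $r,\eta,C$ fixed, where $\Pi_N(x,y)=1/N$. These hypotheses force a bounded mixing time and a degree that is polynomial in $N$.

We answer their question with a necessary and sufficient condition. It involves only the branching random walk driven by $P_N$, whose particles do not interact. We also prove a rigidity statement: convergence of the passage time alone already forces the hopcount limit and the random-walk description of the geodesic.

\subsection{The model}\label{sec:model}
Fix $\theta>0$. Let $P=P_N$ be any symmetric stochastic matrix on $\cV=\{1,\dots,N\}$ with zero diagonal, and let $\Sigma_N>0$. The pair $\{x,y\}$ has length
\begin{align*}
\bigl(E_{xy}/(\Sigma_NP(x,y))\bigr)^{1/\theta}\in(0,\infty],
\end{align*}
where the $E_{xy}$ are independent unit exponentials. Write $T_N$ for the shortest-path distance, and put $\fa_N=(\Gamma(\theta+1)\Sigma_N)^{1/\theta}$ and $L=\log N$. Fix a source $o=o_N$ and let $U_N$ be an independent uniform vertex of $\cV\setminus\{o\}$. Set
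\begin{align*}
\oT_N:=\fa_NT_N(o,U_N)-L.
\end{align*}
Let $\pi_N$ be the geodesic from $o$ to $U_N$ and $H_N$ its hopcount. If there is no path, $\oT_N=\infty$ and $(H_N,\pi_N)$ takes a cemetery value. This is the setting of~\cite{DK26b} without the hypothesis~\eqref{eq:DK}.

Let $\mu(\dd w)=w^{\theta-1}\dd w/\Gamma(\theta)$ on $(0,\infty)$. In the \emph{branching random walk} (BRW), a particle at $x$ has children at ages $w$ and sites $y$ given by a Poisson process of intensity $P(x,y)\mu(\dd w)$. Particles neither move nor die. We write $X_u$, $\sigma_u$ and $|u|$ for the site, birth time and generation of a particle $u$. Started from one particle at $x$ at time $0$, the mean number of particles born at $y$ by time $t\ge0$ is $G_t(x,y)$, where
\begin{align*}
G_t:=\sum_{k\ge0}Q_k(t)P^k,\qquad Q_k(t):=\frac{t^{k\theta}}{\Gamma(k\theta+1)},\qquad \sm(t):=\sum_{k\ge0}Q_k(t).
\end{align*}
These quantities are zero for $t<0$. Define
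\begin{align*}
\varpi(k):=\frac{Q_k(L)}{\sm(L)},\qquad \rho(x,y):=N\sum_{k\ge0}\varpi(k)P^k(x,y).
\end{align*}
The law $\varpi$ is asymptotically normal with mean $L/\theta$ and variance $L/\theta^2$. Thus $\rho(x,\cdot)$ is the density, relative to the uniform law, of the walk after about $L/\theta$ steps. Throughout, $(S_j)_{j\ge0}$ is a $P$-Markov chain started at $o$, and $(S_j')_{j\ge0}$ is an independent $P$-Markov chain with uniform starting point.

\begin{assumption}[Mixing]\label{ass:M}
For every fixed $k\ge0$, $\E|\rho(S_k,S_0')-1|\to0$.
\end{assumption}

Call a particle \emph{late} if another particle was born earlier at its site. Following Martinsson~\cite{Mar16}, call it \emph{contested} if it or one of its ancestors is late. For the BRW started at $o$, put
\begin{align*}
\kappa_N(t):=e^{-t}\E\#\{u:\sigma_u\le t,\ u\text{ is contested}\}.
\end{align*}
Since $\sm(t)\asymp e^t$, this is the proportion of contested particles up to a constant factor.

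\begin{assumption}[Few contested particles]\label{ass:U}
$\lim_{K\to\infty}\limsup_{N\to\infty}\kappa_N(L-K)=0$.
\end{assumption}

\subsection{Main Results}\label{sec:results}
Let $W$ be the limit of the martingale $W_n=\sum_{|u|=n}e^{-\sigma_u}$, whose law depends only on $\theta$, and let $W'$ be an independent copy. The mean-field variable $Y_\theta$ is defined by
\begin{align}\label{eq:Y}
\pr(Y_\theta>x)=\E\exp\bigl(-\theta^{-1}e^xWW'\bigr),\qquad x\in\dR.
\end{align}
In the notation of~\cite{DK26b}, $W=\theta M_\infty$. We write $f_\theta$ for the density of $Y_\theta$.

\begin{theorem}[Characterization]\label{thm:main}
Let $(P_N,o_N)$ be any sequence of kernels and sources as above.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em,itemsep=1ex]
\item For every $x\in\dR$, $\liminf_{N\to\infty}\pr(\oT_N>x)\ge\pr(Y_\theta>x)$.
\item The following statements are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
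\item $\oT_N\wto Y_\theta$.
\item With $\widetilde H\sim\varpi$, and with $Y_\theta$, $\widetilde H$ and $(S_j)_{j\ge0}$ independent,
\begin{align}\label{eq:main-tv}
\dtv\Bigl(\cL(\oT_N,H_N,\pi_N),\,\cL\bigl(Y_\theta,\widetilde H,(S_j)_{j=0}^{\widetilde H}\bigr)\Bigr)\to0.
\end{align}
\item Assumptions~\ref{ass:M} and~\ref{ass:U} hold.
\end{enumerate}
\end{enumerate}
\end{theorem}

We call $(P_N,o_N)$ \emph{mean-field} when these statements hold.

\begin{remark}\label{rem:compare}
The limit~\eqref{eq:main-tv} gives
\begin{align*}
\Bigl(\oT_N,\frac{H_N-L/\theta}{\sqrt L/\theta}\Bigr)\wto(Y_\theta,Z),
\end{align*}
with $Z$ an independent standard normal variable. Replacing $(Y_\theta,\widetilde H)$ by $(\oT_N,H_N)$ in the reference law at most doubles the distance in~\eqref{eq:main-tv}, which gives the path comparison of~\cite[Theorem~1.4]{DK26b}. The ergodic averages in that theorem are properties of the chain, and they transfer to the geodesic whenever the chain has them. Corollary~\ref{cor:spectral} shows that~\eqref{eq:DK} implies (iii). Even under~\eqref{eq:DK}, the limit~\eqref{eq:main-tv} is stronger than the statement in~\cite{DK26b}, since it is a joint local limit theorem for the passage time and hopcount.
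\end{remark}

When the walk is only partly mixed, the density $\rho$ appears in the limit.

\begin{theorem}[Partial mixing]\label{thm:shift}
Suppose that Assumption~\ref{ass:U} holds, that $\log\rho(o,S_0')$ is tight, and that for all fixed $a,b\ge0$,
\begin{align}\label{eq:slow}
\E\bigl|\rho(S_a,S_b')-\rho(o,S_0')\bigr|\to0.
\end{align}
For $x\in\dR$ and a path $\mathbf x=(x_0=o,x_1,\dots,x_h)$, let $p_N(x,\mathbf x)$ be the density of $(\oT_N,\pi_N)$, and put
\begin{align*}
p_N^\circ(x,\mathbf x):=f_\theta\bigl(x+\log\rho(o,x_h)\bigr)\,\frac{\varpi(h)\prod_{j=1}^hP(x_{j-1},x_j)}{\rho(o,x_h)},
\end{align*}
with $p_N^\circ=0$ where $\rho(o,x_h)=0$. Then $\|p_N-p_N^\circ\|_1\to0$.
\end{theorem}

In words, $\oT_N+\log\rho(o,U_N)$ is asymptotically distributed as $Y_\theta$, and the geodesic is an independent random-walk bridge to a uniform target.

\begin{remark}[Other edge laws]\label{rem:edge}
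Suppose that the rescaled lengths instead have hazard rates within a factor $1\pm\eps_N$ of $P(x,y)w^{\theta-1}/\Gamma(\theta)$ on $(0,2L]$, with $\eps_NL\to0$, as in~\cite[Theorem~1.6]{DK26b}. Then (iii) still implies (ii). Indeed, the edges of length at most $2L$ can be obtained by thinning Poisson processes of parallel edges with intensities $(1+\eps_N)P(x,y)\mu$. Each edge is removed with probability at most $2\eps_N$. The geodesic of the unthinned model has $O_{\pr}(L)$ edges, so it survives with high probability, and then it is still the geodesic. The unthinned model is the Weibull model with time multiplied by $(1+\eps_N)^{-1/\theta}=1+o(1/L)$.
\end{remark}

\subsubsection{Applications}
Section~\ref{sec:applications} gives tests for Assumption~\ref{ass:U} in terms of $G_t$ and derives the following results.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em]
\item In~\eqref{eq:DK}, $r$ may be as large as $(1-\eps)\theta^{-1}\log N$ if the degree is at least a suitable power of $\log N$. The exact requirement on the spectral gap is then $(1-\lambda_2)\log N\to\infty$.
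\item A pseudo-random regular graph is mean-field if and only if its degree is $\gg\log N$.
\item The spread-out cycle is mean-field if and only if its range is $\gg n/\sqrt{\log n}$.
\item For long-range FPP on the torus at the critical exponent, the limit is $Y_\theta$ shifted by the logarithm of an explicit infinitely divisible density.
\end{enumerate}

\subsection{Proof mechanism}
The proof in~\cite{DK26b} grows two clusters until they meet and controls their collision rate by second moments. We instead plant a random-walk path in the environment. The density of the geodesic is the probability that the planted path has no shortcut (Lemma~\ref{lem:plant}).

Shortcuts from one end of the path to the other are handled by the Harris inequality (Section~\ref{sec:harris}). This gives only a lower bound on the density, but the lower bound has total mass close to one, so no upper bound is needed. The same inequality, followed by Jensen's inequality, proves Theorem~\ref{thm:main}(a). Equality in Jensen's inequality forces Assumption~\ref{ass:M}.

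All other shortcuts are controlled by Assumption~\ref{ass:U}. To prove its necessity, we note that the left tail of $Y_\theta$ matches the first-moment bound. Convergence to $Y_\theta$ therefore forces FPP to lose almost none of the BRW population. It remains to show that the lost particles cannot contest many of the others. A maximum principle gives this with constants that do not depend on the kernel (Proposition~\ref{prop:contested}).

\subsection{Related work}
The closest result is~\cite{DK26b}, from which we take the model and the question. Kolossv\'ary and Komj\'athy~\cite{KK15} proved mean-field limits for inhomogeneous random graphs with exponential weights.

Domination of FPP by a BRW is Durrett's argument in Fill and Pemantle~\cite{FP93}. Martinsson~\cite{Mar16} introduced uncontested particles and observed that FPP lies between them and the full BRW. He used the Mecke formula to bound their number from below on general graphs, and to compare geodesics on the hypercube with a conditioned walk. In~\cite{Mar18} he characterized the Cartesian power graphs on which the first-moment bound is sharp to leading order. We use his notion and the same planting device. The reverse comparison in Proposition~\ref{prop:contested} is what makes the notion part of a necessary condition. Size-biasing along a line of descent follows Lyons, Pemantle and Peres~\cite{LPP95}. Random-walk conditions for mean-field behavior of bond percolation appear in Nachmias~\cite{Nac09}.

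Two questions remain open here. Theorem~\ref{thm:main} concerns the normalization $\fa_N$ of~\cite{DK26b}, and we do not classify the kernels that have the limit $Y_\theta$ after some other centering. Also, although Assumption~\ref{ass:U} is exact, the necessary and the sufficient test for it in Proposition~\ref{prop:green} differ by a polynomial weight.

\subsection{Notation}
Limits are taken as $N\to\infty$ unless stated otherwise. Constants $c,C$ depend only on $\theta$ and on parameters declared to be fixed. We write $\cL$ for the law of a random element and $\wto$ for convergence in distribution. The eigenvalues of $P$ are $1=\lambda_1\ge\lambda_2\ge\dots\ge\lambda_N$. Let $w_1,w_2,\dots$ be i.i.d.\ with the Gamma law $e^{-w}\mu(\dd w)$, independent of the chains, and let $t_j=w_1+\dots+w_j$. We call $(S_j,t_j)_{j\ge0}$ the \emph{timed walk}, and write $\gamma_h$ for its first $h$ steps. A subscript on $\E$ or $\pr$ indicates a different starting site.

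\subsection{Structure of the paper}
Section~\ref{sec:applications} states the criteria and applications, which are proved in Appendix~\ref{app:verify}. Section~\ref{sec:prelim} introduces planted paths. Sections~\ref{sec:contested} and~\ref{sec:harris} contain the two main estimates. Theorems~\ref{thm:main} and~\ref{thm:shift} are proved in Section~\ref{sec:proofs}.

\section{Kernel criteria and applications}\label{sec:applications}

\subsection{Verification}
Along the timed walk, put $G_{ij}:=G_{t_j-t_i}(S_i,S_j)$ and
\begin{align*}
\sB_a(t):=\sum_{0\le i<j:\,t_j\le t}\frac{\min\{1,G_{ij}\}}{(1+t_j-t_i)^a}.
\end{align*}

\begin{proposition}[Green function tests]\label{prop:green}
For every kernel, every source and every $t\ge0$,
\begin{align*}
c\E\min\{1,\sB_3(t-2)\}\le\kappa_N(t)\le C\E\min\{1,\sB_0(t)\}.
\end{align*}
\end{proposition}

\begin{corollary}[Spectral criterion]\label{cor:spectral}
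Fix $\eps\in(0,1)$ and $C<\infty$. There is $A=A(\theta,\eps)$ with the following property. Suppose that
\begin{align*}
\max_{x,y}P(x,y)\le L^{-A}\quad\text{and}\quad\max_xP^{2r}(x,x)\le C/N\ \text{ for some } r=r_N\le(1-\eps)L/\theta.
\end{align*}
Then Assumption~\ref{ass:U} holds. The model is mean-field for every choice of sources if and only if $(1-\lambda_2)L\to\infty$.
\end{corollary}

For fixed $r$, the first hypothesis follows from the second, since $P(x,y)^{2r}\le P^2(x,x)^r\le P^{2r}(x,x)$. Hence Corollary~\ref{cor:spectral} covers~\eqref{eq:DK}. It places no condition on $\lambda_N$, so bipartite graphs are allowed.

\subsection{Regular graphs}

\begin{corollary}\label{cor:regular}
Suppose that $\|P-\Pi_N\|_{2\to2}\le\lambda$ for a fixed $\lambda<2^{-\theta}$. If $L\max_xP^2(x,x)\to0$, then the model is mean-field for every choice of sources. If $P$ is simple random walk on a $\Delta_N$-regular graph, then the model is mean-field if and only if $\Delta_N/\log N\to\infty$. In the first assertion, $2^{-\theta}$ cannot be replaced by a larger constant.
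\end{corollary}

For a uniform random $\Delta_N$-regular graph with $1\ll\Delta_N\le N/2$, the norm above tends to zero in probability~\cite{BFSU99,TY19}. So the threshold $\Delta_N\gg\log N$ applies to it. The range treated in~\cite{DK26b} is $\Delta_N\ge N^\delta$ with fixed $\delta>0$.

\subsection{Torus kernels and long-range models}

\begin{corollary}[Spread-out cycles]\label{cor:cycle}
Let $P$ be the walk on $\dZ/n\dZ$ with steps uniform on $\{\pm1,\dots,\pm\ell_n\}$, where $\ell_n<n/2$. The model is mean-field if and only if $\ell_n\gg n/\sqrt{\log n}$.
\end{corollary}

The mean-field limit was known for $\ell_n\asymp n$~\cite{DK26a,DK26b}. The threshold above is larger than the scale $n/\log n$ at which the order of the passage time changes~\cite{DK26a}.

Now let $\cV=(\dZ/n\dZ)^d$, so that $N=n^d$. Write $|\cdot|$ and $\|\cdot\|$ for the Euclidean distances to $0$ on $\cV$ and on $\dT^d=(\dR/\dZ)^d$. Give $\{x,y\}$ the length $|x-y|^{\alpha}E_{xy}^{1/\theta}$. The case $\alpha\theta<d$ is mean-field~\cite{DK26b}. At the critical exponent $\alpha\theta=d$, which that paper does not cover,
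\begin{align*}
\Sigma_N=\sum_{z\ne0}|z|^{-d}=v_dL+O(1),
\end{align*}
where $v_d$ is the volume of the unit ball.

\begin{corollary}[Critical long-range FPP]\label{cor:critical}
Let $\alpha\theta=d$ and $o=0$. There is a probability density $\varrho$ on $\dT^d$, bounded below by a positive constant, with Fourier coefficients
\begin{align*}
\widehat\varrho(\xi)=\exp\biggl(-\frac1{\theta v_d}\int_{\dT^d}\frac{1-\cos(2\pi\xi\cdot x)}{\|x\|^d}\,\dd x\biggr),\qquad\xi\in\dZ^d.
\end{align*}
With $Y_\theta$, a standard normal $Z$ and a uniform point $V\in\dT^d$ independent,
\begin{align*}
\biggl(\oT_N,\ \frac{H_N-L/\theta}{\sqrt L/\theta},\ \frac{U_N}n\biggr)\wto\bigl(Y_\theta-\log\varrho(V),\,Z,\,V\bigr).
\end{align*}
The geodesic is described by Theorem~\ref{thm:shift}.
\end{corollary}

\section{Preliminaries}\label{sec:prelim}

\subsection{The branching process}
We use the following standard facts. The function $\sm$ is a Mittag-Leffler function of $t^\theta$. It satisfies $\sm(t)\sim\sm'(t)\sim e^t/\theta$ as $t\to\infty$, and $\sm(t)\asymp e^t$ on $[0,\infty)$; see~\cite[Chapters~3--4]{GKMR14}. Moreover $W_n\to W$ in $L^2$, $\E W=1$, and $W>0$ almost surely; see~\cite{Ner81} and~\cite[Section~3.2]{DK26b}. Finally, the mean number of renewal times $t_j$ in an interval of length one is bounded.

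\begin{lemma}\label{lem:smooth}
Let $g_h$ be the density of $t_h$. For fixed $a\in\dZ$ and $y\in\dR$, with terms of inadmissible index equal to zero,
\begin{align*}
\sum_h\bigl|\theta e^{-L-y}Q_{h+a}(L+y)-\varpi(h)\bigr|\to0,\qquad
\sum_h\bigl|\theta g_{h+a}(L+y)-\varpi(h)\bigr|\to0.
\end{align*}
In particular $\sum_h|\varpi(h+a)-\varpi(h)|\to0$. Also $(\theta\widetilde H-L)/\sqrt L$ is asymptotically standard normal.
\end{lemma}

\begin{proof}
By Stirling's formula, each of the three sequences equals
\begin{align*}
(1+o(1))\,\theta(2\pi L)^{-1/2}e^{-(\theta h-L)^2/(2L)}
\end{align*}
uniformly on $|\theta h-L|\le K\sqrt L$, for every fixed $K$. Their sums over $h$ tend to one, by the asymptotics of $\sm$ and $\sm'$.
\end{proof}

Attach to each point $(S_i,t_i)$ of the timed walk an independent BRW $\cZ^i$, started at site $S_i$ at time $t_i$. Let $\cZ^+_h$ be the tree formed by $\cZ^0,\dots,\cZ^h$, where the root of $\cZ^{i+1}$ is made an additional child of the root of $\cZ^i$. The Mecke formula~\cite[Chapter~4]{LP17}, applied once in each generation, gives for the BRW $\cZ$ from $o$ and any $F\ge0$
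\begin{align}\label{eq:spine}
\E\sum_{|u|=h}e^{-\sigma_u}F(u,\cZ)=\E F(\text{root of }\cZ^h,\ \cZ_h^+).
\end{align}
Let $W_n^{(i)}\to W^{(i)}$ be the martingale of $\cZ^i$, with times measured from its root. By~\eqref{eq:spine}, the size-biased version of $W_n$ is $e^{-t_n}+\sum_{i<n}e^{-t_i}W^{(i)}_{n-i}$. Since $\E e^{-t_i}=2^{-\theta i}$, it follows that $\widehat W:=\sum_{i\ge0}e^{-t_i}W^{(i)}$ has the size-biased law of $W$. Differentiating~\eqref{eq:Y} therefore gives, with an independent copy $\widehat W'$,
\begin{align}\label{eq:density}
f_\theta(x)=\theta^{-1}e^x\E\exp\bigl(-\theta^{-1}e^x\widehat W\widehat W'\bigr).
\end{align}

\subsection{Directed edges and planted paths}
Let $\omega$ be a Poisson process of directed edges $(x,y,w)$, with tail $x$, head $y$ and length $w$, of intensity $P(x,y)\mu(\dd w)$. Let $D(x,y)$ be the directed distance in $\omega$, and put $D(y)=D(o,y)$ and $B_t=\{y:D(y)\le t\}$. The shortest edge from $x$ to $y$ has the law of $\fa_N$ times the original length of $\{x,y\}$. Dijkstra's algorithm from $o$ uses each pair only in the direction away from the endpoint that it reaches first. Hence the geodesic tree from $o$, with its rescaled times, has the same law in the original model and in $\omega$. We work with $\omega$ from now on.

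Take the timed walk independent of $\omega$, and write $\omega+\gamma_h$ for $\omega$ with the edges $(S_{j-1},S_j,w_j)$, $j\le h$, added. Define
\begin{align*}
\cA_{a,b}:=\{D(S_i,S_j)>t_j-t_i\text{ for all }a\le i<j\le b\},
\end{align*}
where $D$ is computed in $\omega$. Put
\begin{align*}
J:=\min\{h:\cA_{0,h}\text{ fails}\},\qquad\delta(t):=\pr(t_J\le t).
\end{align*}

\begin{lemma}[Planting]\label{lem:plant}
The path $\gamma_h$ is the unique geodesic from $o$ to $S_h$ in $\omega+\gamma_h$ if and only if $\cA_{0,h}$ holds. If $\pi(y)$ denotes the geodesic from $o$ to $y$, with its edge lengths, then for $F\ge0$
\begin{align}\label{eq:plant}
\E\sum_{y:D(y)<\infty}e^{-D(y)}F(\pi(y),\omega)=\sum_{h\ge0}\E\bigl[F(\gamma_h,\omega+\gamma_h);\ \cA_{0,h}\bigr].
\end{align}
This remains true if the edges carry independent marks.
\end{lemma}

\begin{proof}
If $\cA_{0,h}$ fails, a segment of $\gamma_h$ can be replaced by a different path that is no longer. Suppose that it holds. Then $\gamma_h$ is self-avoiding, because $D(x,x)=0$. Any other path from $o$ to $S_h$ consists of edges of $\gamma_h$ and at least one $\omega$-path between vertices of $\gamma_h$. An $\omega$-path from $S_i$ to $S_j$ is longer than $t_j-t_i$, so the total length exceeds $t_h$. Geodesics are almost surely unique, and~\eqref{eq:plant} is the multivariate Mecke formula for the sum over self-avoiding paths.
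\end{proof}

\section{Embedding and contested particles}\label{sec:contested}
We build the BRW from $\omega$. Mark each edge $(x,y,w)$ with an independent BRW started at $y$. Each site $y$ with $D(y)<\infty$ carries one \emph{retained} particle, born at time $D(y)$. The children of the retained particle at $x$ are the edges $(x,y,w)$ of $\omega$, born at $y$ at time $D(x)+w$. Such a child is the retained particle at $y$ if $D(x)+w=D(y)$. Otherwise it is a \emph{ghost}, and its descendants are given by its mark. Ghosts and their descendants are \emph{deleted}.

The edges with tail $x$ have no influence before time $D(x)$, and each mark is used at most once. Hence this tree is a BRW from $o$. The construction is the usual one; see~\cite{Mar16,DK26b}.

Let $\cF$ be the set of late particles that have no late strict ancestor. Along the timed walk, call the index $j$ \emph{late} if some $\cZ^i$ with $i<j$ has a particle, possibly its root, born at $S_j$ before time $t_j$. Let $J^*$ be the first late index and $\delta^*(t):=\pr(t_{J^*}\le t)$. A ghost is the endpoint of a geodesic followed by one more edge, such that the extended path is not a geodesic. The Mecke formula, used as in Lemma~\ref{lem:plant}, and the identity~\eqref{eq:spine} therefore give
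\begin{align}\label{eq:weights}
\delta(t)=\E\sum_{g\text{ ghost},\,\sigma_g\le t}e^{-\sigma_g},\qquad
\delta^*(t)=\E\sum_{u\in\cF,\,\sigma_u\le t}e^{-\sigma_u}.
\end{align}

\begin{proposition}\label{prop:contested}
For $t\ge0$, with constants depending only on $\theta$,
\begin{align*}
\sm(t)-\E|B_t|\asymp e^t\delta(t),\qquad\kappa_N(t)\asymp\delta^*(t),\qquad c\,\delta(t)\le\kappa_N(t)\le C\delta(t+1).
\end{align*}
\end{proposition}

\begin{proof}
The subtrees of the ghosts partition the deleted particles, and the subtrees of the members of $\cF$ partition the contested particles. Both types of root are identified at birth. The branching property, the bound $\sm(t)\asymp e^t$ and~\eqref{eq:weights} give the first two claims. Ghosts are late, so deleted particles are contested, and $c\,\delta(t)\le\kappa_N(t)$.

It remains to prove that $\delta^*(t)\le C\delta(t+1)$. The parent of a member of $\cF$ is uncontested, hence retained. So each member of $\cF$ is a ghost or is retained. Let $\cC$ be the set of $y\in B_t$ whose retained particle belongs to $\cF$. Then
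\begin{align}\label{eq:C}
\delta^*(t)\le\delta(t)+\E\sum_{y\in\cC}e^{-D(y)}.
\end{align}
For $y\in B_t$, run an independent timed walk from $y$ and define
\begin{align*}
\psi(y):=\pr_y\bigl(D(S_j)<D(y)+t_j\le t+1\text{ for some }j\ge1\bigm|\omega\bigr).
\end{align*}
The set $\cS:=\{y\in B_t:\psi(y)\le1/4\}$ depends on $\omega$ but not on the marks.

\smallskip\noindent\textbf{Sites outside $\cS$.}
By~\eqref{eq:plant},
\begin{align*}
\E\sum_{y\in\cC}e^{-D(y)}\psi(y)=\sum_k\pr(I_k\cap I_k').
\end{align*}
Here $I_k$ is the event that $\cA_{0,k}$ holds and that $S_k\in\cC$ in the environment $\omega+\gamma_k$. The event $I_k'$ says that, for some $j>k$ with $t_j\le t+1$, the distance from $o$ to $S_j$ in $\omega+\gamma_k$ is less than $t_j$.

The events $I_k$ are disjoint. Indeed, if $k<k'$ and $\cA_{0,k'}$ holds, then the trees built from $\omega+\gamma_k$ and $\omega+\gamma_{k'}$ agree up to and including time $t_k$. On $I_k$, the retained particle at $S_{k'}$ then has a late strict ancestor, so $I_{k'}$ fails. On $I_k'$, the path $\gamma_j$ is not a geodesic in $\omega+\gamma_j$, so $t_J\le t+1$. Consequently
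\begin{align}\label{eq:bad}
\E\sum_{y\in\cC\setminus\cS}e^{-D(y)}\le4\delta(t+1).
\end{align}

\smallskip\noindent\textbf{Sites in $\cS$.}
If $y\in\cC$, some deleted particle is born at $y$ before time $D(y)$. Averaging over the marks gives
\begin{align}\label{eq:good}
\E\Bigl[\sum_{y\in\cC\cap\cS}e^{-D(y)}\Bigm|\omega\Bigr]
\le\sum_{g:\,\sigma_g\le t}\ \sum_{y\in\cS}e^{-D(y)}G_{D(y)-\sigma_g}(X_g,y)
=\sum_{g:\,\sigma_g\le t}e^{-\sigma_g}\Upsilon(X_g,\sigma_g),
\end{align}
where $g$ runs over ghosts and, for fixed $\omega$,
\begin{align*}
\Upsilon(z,s):=\E_z\sum_{j\ge0}e^{-(D(S_j)-s-t_j)}\ind\{S_j\in\cS,\ D(S_j)\ge s+t_j\}.
\end{align*}
We show that $\Upsilon$ is bounded. Choose $a\in(0,1/2]$ such that $\dtv(\cL(w_1),\cL(w_1+a))\le1/4$. For an integer $n\ge0$, call $j$ an \emph{$n$-visit} if $S_j\in\cS$ and $D(S_j)-s-t_j\in[na,(n+1)a)$. If $j<j'$ are both $n$-visits, then
\begin{align*}
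D(S_{j'})<D(S_j)+(t_{j'}-t_j)+a<D(S_{j'})+2a\le t+1.
\end{align*}
Thus the event defining $\psi(S_j)$ occurs for the walk after step $j$, once its first waiting time is increased by $a$. Given the walk up to an $n$-visit, another $n$-visit therefore has probability at most $1/4+1/4$. The mean number of $n$-visits is at most $2$, and $\Upsilon\le2/(1-e^{-a})$.

By~\eqref{eq:weights}, the mean of~\eqref{eq:good} is at most $C\delta(t)$. Together with~\eqref{eq:C} and~\eqref{eq:bad}, this completes the proof.
\end{proof}

\section{Connections between the two ends}\label{sec:harris}
A \emph{terminal} is a pair $(x,\sigma)\in\cV\times[0,\infty)$. For finite families $A,A'$ of terminals, let
\begin{align*}
\Phi_t(A,A'):=\pr\bigl(\sigma+D(x,y)+\sigma'>t\text{ for all }(x,\sigma)\in A,\ (y,\sigma')\in A'\bigr).
\end{align*}
Start an independent BRW from each terminal, at its site and time. Let $A_n$ and $A_n'$ be the sets of particles of generation $n$ on the two sides. Let $\cN$ be the event that, among the particles of generations at most $n$ born by time $t$, no two from opposite sides share a site.

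\begin{lemma}\label{lem:harris}
For every $n\ge1$,
\begin{align*}
\Phi_t(A,A')\ge\E\Bigl[\exp\Bigl(-\sum_{u\in A_n,\,v\in A_n'}G_{t-\sigma_u-\sigma_v}(X_u,X_v)\Bigr);\ \cN\Bigr].
\end{align*}
\end{lemma}

\begin{proof}
We use the Harris inequality, which says that decreasing events of a Poisson process are positively correlated~\cite[Theorem~20.4]{LP17}. Terminals with time greater than $t$ play no role and are discarded throughout.

Let $(x,\sigma)\in A$, and suppose that no member of $A'$ has site $x$. Write the event defining $\Phi_t$ as $I_1\cap I_2$, where $I_2$ concerns $(x,\sigma)$ and $I_1$ concerns the other members of $A$. Condition on the edges whose tail is not $x$. Both events are decreasing in the edges with tail $x$. By the Harris inequality, the probability does not increase if $I_2$ is evaluated with an independent copy of those edges. A shortest path from $x$ in the new environment begins with a copied edge and afterwards uses only edges of $\omega$. Hence
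\begin{align*}
\Phi_t(A,A')\ge\E\Phi_t(\widetilde A,A'),
\end{align*}
where $\widetilde A$ is obtained from $A$ by replacing $(x,\sigma)$ by its children in an independent BRW. Since $P$ is symmetric, reversing all edges gives the same inequality for members of $A'$.

Make these replacements one at a time for $n$ generations, first on one side and then on the other. Their number is almost surely finite, and on $\cN$ each of them is permitted. This yields $\Phi_t(A,A')\ge\E[\Phi_t(A_n,A_n');\cN]$.

Finally, let $x\ne y$. If $D(x,y)\le s$, then the BRW from $x$ has a particle at $y$ by time $s$. The number of children of its root whose subtree contains such a particle is Poisson, with mean at most $G_s(x,y)$. Thus $\pr(D(x,y)>s)\ge e^{-G_s(x,y)}$. Apply the Harris inequality to the pairs in $A_n\times A_n'$.
\end{proof}

\begin{lemma}\label{lem:ends}
Fix $k,n\ge1$, $x\in\dR$ and times $s_i,s_i'\ge0$ for $0\le i<k$. Let $A=\{(S_i,s_i)\}_{i<k}$ and $A'=\{(S_i',s_i')\}_{i<k}$, and put
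\begin{align*}
\Xi_n:=\sum_{u\in A_n,\,v\in A_n'}e^{-\sigma_u-\sigma_v}\rho(X_u,X_v).
\end{align*}
Then
\begin{align*}
\E\Bigl(\E\bigl[\exp(-\theta^{-1}e^x\Xi_n)\bigm|S,S'\bigr]-\Phi_{L+x}(A,A')\Bigr)_+\to0.
\end{align*}
\end{lemma}

\begin{proof}
Condition on the genealogies and birth times. The site of each particle on the second side is then uniform and independent of the first side. Therefore
\begin{align*}
\pr(\cN^c)\le N^{-1}\Bigl(k\sum_{j\le n}Q_j(L+x)\Bigr)^2\to0.
\end{align*}
For a pair $u,v$ with $\sigma_u+\sigma_v=s$, the conditional mean of
\begin{align*}
\bigl|G_{L+x-s}(X_u,X_v)-\theta^{-1}e^{x-s}\rho(X_u,X_v)\bigr|
\end{align*}
is at most $\sum_h|N^{-1}Q_h(L+x-s)-\theta^{-1}e^{x-s}\varpi(h)|$. This is bounded by $Ce^{x-s}$, and it tends to zero by Lemma~\ref{lem:smooth}. Since $\E\sum_{u,v}e^{-\sigma_u-\sigma_v}\le k^2$, dominated convergence shows that the sum in Lemma~\ref{lem:harris} differs from $\theta^{-1}e^x\Xi_n$ by $o(1)$ in $L^1$.
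\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:shift}}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}(a)}
Apply Lemma~\ref{lem:ends} with $k=1$ and $s_0=s_0'=0$. The laws of $U_N$ and $S_0'$ differ by $1/N$ in total variation. Given the genealogies and birth times, $\Xi_n$ has mean $W_nW_n'$. Jensen's inequality gives
\begin{align}\label{eq:jensen}
\pr(\oT_N>x)+o(1)\ge\E\exp(-\theta^{-1}e^x\Xi_n)\ge\E\exp(-\theta^{-1}e^xW_nW_n').
\end{align}
Let $N\to\infty$ and then $n\to\infty$.\qed

\subsection{Proof that (i) implies (iii)}
We have $\E|B_{L-K}|=1+(N-1)\pr(\oT_N\le-K)$. Under (i), it follows that
\begin{align*}
e^{-(L-K)}\bigl(\sm(L-K)-\E|B_{L-K}|\bigr)\to\theta^{-1}-e^K\E\bigl[1-\exp(-\theta^{-1}e^{-K}WW')\bigr].
\end{align*}
The right side tends to zero as $K\to\infty$, because $\E WW'=1$. Proposition~\ref{prop:contested} now gives Assumption~\ref{ass:U}.

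To prove Assumption~\ref{ass:M}, take $x=\log\theta$ in~\eqref{eq:jensen}. Let $\varphi(z)=e^{-z}-1+z$, which is nonnegative and bounded away from zero outside each neighborhood of $0$. Then
\begin{align*}
\E\bigl[e^{-W_nW_n'}\varphi(\Xi_n-W_nW_n')\bigr]=\E e^{-\Xi_n}-\E e^{-W_nW_n'}.
\end{align*}
By (i) and~\eqref{eq:jensen}, this tends to zero when $N\to\infty$ and then $n\to\infty$. So $\Xi_n-W_nW_n'\to0$ in probability in the same iterated limit. The difference has mean zero, and its negative part is at most $W_nW_n'$, which is bounded in $L^2$. Hence
\begin{align}\label{eq:L1}
\lim_{n\to\infty}\limsup_{N\to\infty}\E|\Xi_n-W_nW_n'|=0.
\end{align}

Fix $k\le n$ and put $\bar\rho=\rho-1$. In the BRW from $o$, let $u_0$ be the root and let $u_{i+1}$ be the eldest child of $u_i$. Condition on $S_0'$ and on the sites and birth times of $u_0,\dots,u_k$. The conditional mean of $\Xi_n-W_nW_n'$ is
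\begin{align*}
\sum_{i=0}^kc_i\,(P^{n-i}\bar\rho P^n)(X_{u_i},S_0'),
\end{align*}
where $c_k=e^{-\sigma_{u_k}}$ and, for $i<k$,
\begin{align*}
c_i=e^{-\sigma_{u_i}}\int_{\sigma_{u_{i+1}}-\sigma_{u_i}}^\infty e^{-w}\mu(\dd w).
\end{align*}
The term with $i<k$ comes from the younger children of $u_i$. The $c_i$ lie in $(0,1]$, have a law that does not depend on $N$, and are independent of the sites. The sites $X_{u_i}$ form a $P$-Markov chain from $o$.

By Lemma~\ref{lem:smooth}, replacing $P^{n-i}\bar\rho P^n$ by $\bar\rho$ costs $o(1)$ in $L^1$. The resulting expression does not depend on $n$, so~\eqref{eq:L1} gives $\E|\sum_{i\le k}c_i\bar\rho(S_i,S_0')|\to0$. Since $\E c_k>0$, induction on $k$ yields $\E|\bar\rho(S_k,S_0')|\to0$.\qed

\subsection{Proof of Theorem~\ref{thm:shift}}
Fix $K\ge1$. Define a finite measure on triples $(h,\gamma_h,\omega)$ by
\begin{align*}
\bQ(F):=\frac1N\sum_{h\ge1}\E\bigl[e^{t_h}F;\ |t_h-L|\le K\bigr].
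\end{align*}
Its mass tends to $\theta^{-1}(e^K-e^{-K})$. By Lemma~\ref{lem:plant}, the law of $(\oT_N,\pi_N)$ dominates the image of $\ind_{\cA_{0,h}}\bQ$ under the map to $(t_h-L,(S_j)_{j\le h})$.

Fix also $k\ge1$. The set $\{h\le2k\}$ has measure $o(1)$, and we ignore it. Put $x=t_h-L$ and $t_i'=t_h-t_{h-i}$. Let $\mathbf w$ and $\mathbf w'$ be the first and the last $k$ waiting times. Relative to Lebesgue measure for $x$, counting measure for $h$ and the Gamma laws for $\mathbf w,\mathbf w'$, these variables have $\bQ$-density $e^xg_{h-2k}(L+x-t_k-t_k')$. By Lemma~\ref{lem:smooth} and convergence of the total mass, the $\bQ$-distribution of $(x,\mathbf w,\mathbf w',(S_j)_{j\le h})$ is within $o(1)$ in total variation of the product measure
\begin{align}\label{eq:product}
\bQ^\circ:=\theta^{-1}e^x\ind\{|x|\le K\}\,\dd x\otimes\cL(w_1)^{\otimes2k}\otimes\cL\bigl((S_j)_{j\le\widetilde H}\bigr).
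\end{align}
We decompose $\cA_{0,h}=\cA_{0,h-k}\cap\cA_{k,h}\cap\cE$, where
\begin{align*}
\cE:=\{D(S_i,S_j)>t_j-t_i\text{ for all }i<k\text{ and }h-k<j\le h\}.
\end{align*}

\smallskip\noindent\textbf{Shortcuts with an endpoint in the interior.}
We claim that
\begin{align}\label{eq:interior}
\lim_{k\to\infty}\limsup_{N\to\infty}\bigl(\bQ(\cA_{0,h-k}^c)+\bQ(\cA_{k,h}^c)\bigr)=0.
\end{align}
Let $R>0$. If $\cA_{0,h-k}$ fails, then either $t_k'<R+K$, or $J\le h$ and $t_J\le L-R$. The first event has $\bQ$-measure at most $Ce^K\pr(t_k<R+K)+o(1)$. By the strong Markov property at $J$, the second has measure at most
\begin{align*}
N^{-1}\E\bigl[e^{t_J}\sm(L+K-t_J);\ t_J\le L-R\bigr]\le Ce^K\delta(L-R).
\end{align*}

For $\cA_{k,h}$, define
\begin{align*}
\Gamma_k(s):=\#\{h>k:\cA_{k,h}\text{ fails and }|s+t_h-t_k-L|\le K\}.
\end{align*}
Then $\bQ(\cA_{k,h}^c)\le e^K\E\Gamma_k(t_k)$. The process $\Gamma_k$ is independent of $t_k$, and $\E\Gamma_k(s)\le CK$ for all $s$. Every index $h$ counted by $\Gamma_k(t_k+R+K)$ satisfies $h\ge J$ and $t_h\in[L-R-2K,L-R]$. So this variable has mean at most $CK\delta(L-R)$. It follows that
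\begin{align*}
\bQ(\cA_{k,h}^c)\le CKe^K\Bigl(\delta(L-R)+\dtv\bigl(\cL(t_k),\cL(t_k+R+K)\bigr)\Bigr).
\end{align*}
Both $\pr(t_k<R+K)$ and the total variation term vanish as $k\to\infty$. By Assumption~\ref{ass:U} and Proposition~\ref{prop:contested}, $\limsup_N\delta(L-R)\to0$ as $R\to\infty$. This proves~\eqref{eq:interior}.

\smallskip\noindent\textbf{Shortcuts between the ends.}
Given $\gamma_h$, the probability of $\cE$ is $\Phi_{L+x}(A,A')$, with $A=\{(S_i,t_i)\}_{i<k}$ and $A'=\{(S_{h-i},t_i')\}_{i<k}$. It is a function of the variables in~\eqref{eq:product}.

Fix $x,\mathbf w,\mathbf w'$, and first suppose that $(S_{h-i})_{i<k}$ is replaced by the independent chain $(S_i')_{i<k}$. Apply Lemma~\ref{lem:ends} with $n=k$. Given the genealogies and birth times, each triple $(X_u,X_v,S_0')$ has the law of $(S_a,S_b',S_0')$ for some $a,b<2k$. Hence~\eqref{eq:slow} gives
\begin{align*}
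\E\bigl|\Xi_k-\rho(o,S_0')\widehat W_k\widehat W_k'\bigr|\to0,\qquad\text{where}\quad\widehat W_k:=\sum_{i<k}e^{-t_i}W_k^{(i)},
\end{align*}
and $\widehat W_k'$ is defined in the same way from the $t_i'$ and independent martingales. Therefore, up to an error in $[0,1]$ that tends to zero in mean,
\begin{align}\label{eq:lower}
\Phi_{L+x}(A,A')\ge\E\bigl[\exp\bigl(-\theta^{-1}e^xq\,\widehat W_k\widehat W_k'\bigr)\bigm|\mathbf w,\mathbf w'\bigr]\Big|_{q=\rho(o,S_0')}.
\end{align}

We now return to the true ends of the path. For $h\sim\varpi$, symmetry of $P$ shows that the law of $((S_i)_{i<k},(S_{h-i})_{i<k})$ has density
\begin{align*}
N\sum_{h>2k}\varpi(h)P^{h-2k+2}(S_{k-1},S_{k-1}')
\end{align*}
relative to the law of $((S_i)_{i<k},(S_i')_{i<k})$. By Lemma~\ref{lem:smooth} and~\eqref{eq:slow}, this density differs from $\rho(o,S_0')$ by $o(1)$ in $L^1$. Consequently, on $\{\rho(o,S_h)\le K\}$, the bound~\eqref{eq:lower} holds with $q=\rho(o,S_h)$, up to an error that tends to zero in $L^1(\bQ^\circ)$. Here dominated convergence is used to integrate over $x,\mathbf w,\mathbf w'$.

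\smallskip\noindent\textbf{Conclusion.}
Integrate~\eqref{eq:lower} over $\mathbf w$ and $\mathbf w'$. We have $\widehat W_k\to\widehat W$ in $L^1$, and by~\eqref{eq:density},
\begin{align*}
\theta^{-1}e^x\E\exp\bigl(-\theta^{-1}e^xq\,\widehat W\widehat W'\bigr)=f_\theta(x+\log q)/q.
\end{align*}
Let $N\to\infty$ and then $k\to\infty$, and use~\eqref{eq:product} and~\eqref{eq:interior}. We obtain
\begin{align*}
\int_{\{|x|\le K,\ \rho(o,x_h)\le K\}}(p_N^\circ-p_N)_+\to0.
\end{align*}
The total mass of $p_N^\circ$ is at most one. Its mass on the displayed region is
\begin{align*}
\pr\bigl(\rho(o,S_0')\le K,\ |Y_\theta-\log\rho(o,S_0')|\le K\bigr),
\end{align*}
with $Y_\theta$ independent of $S_0'$. By tightness, this tends to one when $N\to\infty$ and then $K\to\infty$. Thus $\int(p_N^\circ-p_N)_+\to0$ and $\int p_N^\circ\to1$. Since $\int p_N\le1$, it follows that $\|p_N-p_N^\circ\|_1\to0$.\qed

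\subsection{Completion of the proof of Theorem~\ref{thm:main}(b)}
Clearly (ii) implies (i). Suppose that (iii) holds. Since $S_b'$ is uniform and independent of $S$, Assumption~\ref{ass:M} gives $\rho(S_a,S_b')\to1$ in $L^1$ for all $a,b$. So Theorem~\ref{thm:shift} applies. The $L^1$ distance between $p_N^\circ$ and $f_\theta(x)\varpi(h)\prod_jP(x_{j-1},x_j)$ is
\begin{align*}
\E\int_\dR\bigl|f_\theta(x+\log\rho(o,S_0'))-\rho(o,S_0')f_\theta(x)\bigr|\,\dd x.
\end{align*}
This tends to zero, because translations are continuous in $L^1(\dR)$. Hence (ii) holds.\qed

\appendix
\section{Verification of the kernel criteria}\label{app:verify}

\subsection{Green function tests}

\begin{proof}[Proof of Proposition~\ref{prop:green}]
By Proposition~\ref{prop:contested}, we may replace $\kappa_N$ by $\delta^*$. Given the timed walk, $\cZ^i$ has a particle at $S_j$ before time $t_j$ with probability at most $\min\{1,G_{ij}\}$. A union bound gives the upper estimate.

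For the lower estimate, consider the BRW from a site $x$. For $y\ne x$, the mean number of late particles at $y$ by time $r$ is at least $G_r(x,y)-1+e^{-G_r(x,y)}$, by the Poisson argument in Lemma~\ref{lem:harris}. For $y=x$ it equals $G_r(x,x)-1$. In both cases it is at least $\int_{(0,r]}(1-e^{-G_s(x,y)})\,\dd G_s(x,y)$.

Let $\phi(r)=(1+r)^{-3}$. The weight $r\mapsto\phi(r)e^{-r}\ind\{r\le s\}$ is nonincreasing, so integration by parts and~\eqref{eq:spine} give
\begin{align*}
\beta(x,s):=\E_x\sum_{j\ge1:\,t_j\le s}\phi(t_j)\bigl(1-e^{-G_{t_j}(x,S_j)}\bigr)\le\E_x\sum_{j\ge1:\,t_j\le s}\phi(t_j)\ind\{j\text{ is late}\}.
\end{align*}
The function $\beta$ is bounded, nondecreasing in $s$, and zero for $s<0$.

Call an index $i$ \emph{selected} if $i=0$ or $w_i\ge1$. The event $\{J^*>i\}$ is determined by $\gamma_i$ and $\cZ^0,\dots,\cZ^{i-1}$. If $j$ is late for the process restarted at step $i$, then $J^*\le j$. Therefore
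\begin{align*}
\E\sum_{\substack{i<J^*\\i\text{ selected}}}\beta(S_i,t-t_i)\le\E\sum_{\substack{i<J^*\\i\text{ selected}}}\ \sum_{j\ge J^*:\,t_j\le t}\phi(t_j-t_i)\le C\delta^*(t).
\end{align*}
For the last step, the inner sum has conditional mean at most $C(1+t_{J^*}-t_i)^{-2}\ind\{t_{J^*}\le t\}$, and the selected times $t_i$ are at least one apart.

Including the term $i=J^*$ on the left adds at most $C\delta^*(t)$. For $i\ge1$, the variable $w_i$ is independent of $(\ind\{J^*\ge i\},S_i,t_{i-1})$, and it lies in $[1,2]$ with positive probability. Hence
\begin{align*}
\E\bigl[\beta(S_i,t-t_i);\ J^*\ge i,\ w_i\ge1\bigr]
&\ge c\E\bigl[\beta(S_i,t-2-t_{i-1});\ J^*\ge i\bigr]\\
&\ge c\E\bigl[\beta(S_i,t-2-t_i);\ J^*>i\bigr].
\end{align*}
Thus $\E\sum_{i<J^*}\beta(S_i,t-2-t_i)\le C\delta^*(t)$. Since $\min\{1,z\}\le2(1-e^{-z})$, the Markov property gives $\E[\sB_3(t-2);t_{J^*}>t]\le C\delta^*(t)$. The event $\{t_{J^*}\le t\}$ has probability $\delta^*(t)$, and the lower estimate follows.
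\end{proof}

\subsection{Spectral criteria}
Put $h_0=\lceil2L/\theta\rceil$, so that $t_{h_0}>L$ with high probability. We use two elementary facts. By symmetry of $P$,
\begin{align}\label{eq:return}
\E\bigl[P^k(S_i,S_{i+\ell})\bigm|S_i=x\bigr]=P^{k+\ell}(x,x).
\end{align}
Also, since $\E\sum_je^{t_j}\ind\{t_j\le s\}=\sm(s)$,
\begin{align}\label{eq:flat}
\frac1N\E\sum_{i<j:\,t_j\le L-K}\sm(t_j-t_i)\le\frac CN\E\sum_i\sm(L-K-t_i)\le Ce^{-K}.
\end{align}

\begin{proof}[Proof of Corollary~\ref{cor:spectral}]
Even return probabilities are nonincreasing, so we may take $r=\lfloor(1-\eps)L/\theta\rfloor$. The spectral theorem and Jensen's inequality give
\begin{align*}
P^{2\ell}(x,x)\le(C/N)^{\ell/r}\le Ce^{-\theta\ell/(1-\eps)}\quad(\ell\le r),\qquad P^n(x,x)\le C/N\quad(n\ge2r).
\end{align*}
Write $G_{ij}^<$ for the part of $G_{ij}$ that comes from the powers $P^k$ with $k<r$. With high probability, the following bounds hold for all $0\le i<j\le h_0$, where $\ell=j-i$ and $C_1=C_1(\theta,\eps)$:
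\begin{gather*}
t_j-t_i\le(1+\eps/2)\theta\ell+C_1\log L,\qquad P^\ell(S_i,S_j)\le L^3\max_xP^{2\ell}(x,x),\\
G_{ij}\le L^3\,\sm(t_j-t_i)P^\ell(S_i,S_j),\qquad G_{ij}^<\le L^3\sum_{k<r}Q_k(t_j-t_i)\,P^\ell(S_i,S_j).
\end{gather*}
The first is a Chernoff bound. The others follow from Markov's inequality, using~\eqref{eq:return} and $\E[P^k(S_i,S_j)/P^\ell(S_i,S_j)]\le1$. In each case we take a union bound over $O(L^2)$ pairs. We now split $\sB_0(L-K)$ into three ranges.

For $\ell\le r$, these bounds give $G_{ij}\le CL^{6+C_1}e^{-\theta\eps\ell/2}$. This is at most $L^{-3}$ when $\ell>C_2\log L$, for a suitable $C_2=C_2(\theta,\eps)$.

For $\ell\le C_2\log L$, use $G_{ij}\le\ind\{S_i=S_j\}+\sm(t_j-t_i)L^{-A}$. The walk meets itself within $h_0$ steps with probability at most $h_0^2L^{-A}$. For large $A$, we again have $G_{ij}\le L^{-3}$ for all these pairs with high probability.

For $\ell>r$, the sum of the terms $G_{ij}-G^<_{ij}$ has mean at most $Ce^{-K}$, by~\eqref{eq:return} and~\eqref{eq:flat}. Moreover
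\begin{align*}
\sum_{k<r}Q_k(L)\le(1-\eps)^{-\theta r}\sm((1-\eps)L)\le CN^{(1-\eps)(1-\log(1-\eps))}=CN^{1-c}
\end{align*}
with $c>0$, so $G_{ij}^<\le CL^6N^{-c}$. Proposition~\ref{prop:green} now gives Assumption~\ref{ass:U}.

Suppose that $(1-\lambda_2)L\to\infty$, and let $\chi(\lambda)=\sum_{k\ge r}\varpi(k)\lambda^{k-r}$. The indices $k<r$ have $\varpi$-mass $o(1)$. The Cauchy--Schwarz inequality and the spectral theorem give, uniformly in $x$,
\begin{align*}
\E|\rho(x,S_0')-1|\le o(1)+\bigl(NP^{2r}(x,x)\bigr)^{1/2}\max_{l\ge2}|\chi(\lambda_l)|.
\end{align*}
For $0\le\lambda\le\lambda_2$ we have $\chi(\lambda)\le o(1)+\lambda_2^{\eps L/(2\theta)}=o(1)$. For $-1\le\lambda\le0$,
\begin{align*}
|\chi(\lambda)|\le|(1-\lambda)\chi(\lambda)|\le\varpi(r)+\sum_k|\varpi(k+1)-\varpi(k)|=o(1).
\end{align*}
Thus Assumption~\ref{ass:M} holds.

Conversely, take an eigenvector for $\lambda_2$ that is orthogonal to the constants, and let $o$ maximize its modulus. Testing $\rho(o,\cdot)-1$ against it gives
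\begin{align}\label{eq:gap}
\E|\rho(o,S_0')-1|\ge\Bigl|\sum_k\varpi(k)\lambda_2^k\Bigr|.
\end{align}
Along any subsequence on which $(1-\lambda_2)L$ is bounded, the right side is bounded away from zero. Then Assumption~\ref{ass:M} fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regular}]
We may assume that $\lambda>0$. Put $z=\lambda^{1/\theta}<1/2$ and $v=\max_xP^2(x,x)$. Since $\sum_k\lambda^kQ_k(t)=\sm(zt)$, we have, uniformly in $x$,
\begin{align*}
\E|\rho(x,S_0')-1|\le\sqrt N\,\sm(zL)/\sm(L)\le CN^{z-1/2}\to0.
\end{align*}
Next, $P(x,x)=0$, and $P^n(x,x)\le N^{-1}+v\lambda^{n-2}$ for $n\ge2$. By~\eqref{eq:return}, \eqref{eq:flat} and $\E e^{zt_\ell}=(1-z)^{-\theta\ell}$,
\begin{align*}
\E\sB_0(L-K)\le Ce^{-K}+CLv\sum_{\ell\ge1}\Bigl(\frac z{1-z}\Bigr)^{\theta\ell}\le Ce^{-K}+CLv.
\end{align*}
Proposition~\ref{prop:green} and Theorem~\ref{thm:main} give the first assertion.

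On a regular graph, $v=1/\Delta_N$. If $\Delta_N\le CL$ along a subsequence, then with probability bounded below the walk backtracks within $L/(2\theta)$ steps. A backtracking step is late, so Assumption~\ref{ass:U} fails.

For the last assertion, let $\lambda\in(2^{-\theta},1)$ and $z=\lambda^{1/\theta}$, and choose $1<a<z/(1-z)$. Along a suitable sequence of $N$, partition $\cV$ into cliques of size $q\asymp L^a$. Let $P=\lambda P'+(1-\lambda)P''$, where $P'$ is the walk on these cliques and $P''$ is the walk on the complete graph. Then $\|P-\Pi_N\|_{2\to2}\to\lambda$ and $Lv\le CL/q\to0$.

Put $\ell=\lceil\theta^{-1}\log q\rceil$ and $s=z^{-1}\log q$. Stirling's formula gives $\lambda^\ell Q_\ell(s)=q^{1+o(1)}$. It also shows that, with probability $q^{1-1/z+o(1)}$, a given block of $\ell$ steps uses only $P'$ and takes a time in $[s,s+1]$. For the endpoints of such a block, $G_{ij}\ge\lambda^\ell Q_\ell(s)/(2q)=q^{o(1)}$. Among the first $L/(2\theta)$ steps there are, with high probability, $L^{1-a(1-z)/z+o(1)}$ disjoint blocks of this kind. Hence $\sB_3(3L/4)\to\infty$ in probability, and Assumption~\ref{ass:U} fails by Proposition~\ref{prop:green}.
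\end{proof}

\subsection{Torus kernels}

\begin{proof}[Proof of Corollary~\ref{cor:cycle}]
Write $\ell=\ell_n$. The eigenvalues are $\widehat\nu(\xi)=\ell^{-1}\sum_{j=1}^\ell\cos(2\pi j\xi/n)$, so $1-\lambda_2\le C(\ell/n)^2$. Necessity follows from~\eqref{eq:gap} and translation invariance.

Suppose that $\ell\gg n/\sqrt L$. The usual Dirichlet kernel bound gives $|\widehat\nu(\xi)|\le1-c\min\{1,(\xi\ell/n)^2\}$ for $|\xi|\le n/2$, and $\sum_\xi\widehat\nu(\xi)^2=n/(2\ell)$. Thus $(1-\lambda_2)L\to\infty$. With $r=\lfloor L/(2\theta)\rfloor$,
\begin{align*}
nP^{2r}(0,0)\le\sum_{\xi\in\dZ}e^{-2cr(\xi\ell/n)^2}+e^{-c(2r-2)}\frac n{2\ell}\le C.
\end{align*}
Corollary~\ref{cor:spectral} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:critical}]
The step law is $\nu(z)=|z|^{-d}/\Sigma_N$ for $z\ne0$. We identify a probability on $\cV$ with its piecewise constant density on $\dT^d$.

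\smallskip\noindent\textbf{The limiting density.}
Let $k\sim L/\theta$. Riemann sums give
\begin{align*}
\Sigma_N(1-\widehat\nu(\xi))\to\int_{\dT^d}\frac{1-\cos(2\pi\xi\cdot x)}{\|x\|^{d}}\,\dd x.
\end{align*}
Hence $\widehat\nu(\xi)^k$ converges to the stated coefficient for each $\xi$.

For small $\eps>0$, the probability that none of the $k$ steps has length at least $\eps n$ tends to $\exp(-c_\eps/(\theta v_d))$, where $c_\eps=\int_{\|x\|\ge\eps}\|x\|^{-d}\dd x\to\infty$ as $\eps\to0$. The conditional density of such a long step converges in $L^1$. Convolution with a probability measure does not increase the $L^1$ modulus of continuity. By the Kolmogorov--Riesz theorem, the densities of $\nu^{*k}$ are therefore relatively compact in $L^1(\dT^d)$. So they converge in $L^1$ to a density $\varrho$ with the stated coefficients.

The law $\varrho$ has as a convolution factor the compound Poisson law with jump intensity proportional to $\|x\|^{-d}\ind\{\|x\|\ge\eps\}$. For small $\eps$, the part of that law with exactly two jumps has a density bounded below. The same is then true of $\varrho$.

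The convergence holds for every sequence $k\sim L/\theta$, so it is uniform over $|k-L/\theta|\le L^{2/3}$. In particular $\rho(0,\cdot)\to\varrho$ in $L^1$, and $\log\rho(0,S_0')$ is tight. Any fixed number of steps has length $o(n)$ in probability, so~\eqref{eq:slow} follows from continuity of translations in $L^1$.

Under $p_N^\circ$, the hopcount and endpoint have mass function $\varpi(h)\nu^{*h}(y)/\rho(0,y)$. By Scheff\'e's lemma, this is within $o(1)$ of $\varpi(h)/N$ in total variation. The corollary thus follows from Theorem~\ref{thm:shift}, once Assumption~\ref{ass:U} is verified.

\smallskip\noindent\textbf{Contested particles.}
Give a step $z$ the scale $u=\min\{\lceil d\log|z|\rceil,\lfloor d\log(n/4)\rfloor\}$, an integer in $[0,L]$. The scale is at most $u$ with probability at most $a_u:=\min\{1,(u+C)/L\}$. Given that the scale is $u$, the law of the step has all its atoms bounded by $Ce^{-u}$. Conditioning on the scales of $k\ge1$ steps, and using the largest of them, gives for $1<p\le\infty$
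\begin{align}\label{eq:lp}
\|\nu^{*k}\|_{\ell^p}\le C\sum_{0\le u\le L}a_u^ke^{-bu},\qquad b:=1-1/p.
\end{align}
With $p=\infty$ this yields $\sum_{k=1}^{h_0}\nu^{*k}(0)=O(L^{-2})$, since $\nu(0)=0$. So the walk is self-avoiding for $h_0$ steps with high probability. On that event we may replace $G_s$ in $\sB_0$ by $G_s^+:=G_s-I$.

Choose $p\in(1,2]$ so that $b=\frac12\min\{1,1/\theta\}$. Then $1-a^{1/\theta}\ge2b(1-a)$ for $a\in[0,1]$. We also have
\begin{align*}
\sum_{k\ge1}a^kQ_k(s)\le C\min\{1,as^\theta\}\exp(a^{1/\theta}s),\qquad u\le a_uL\le u+C.
\end{align*}
Hence~\eqref{eq:lp} gives, for $0\le s\le L$,
\begin{align*}
e^{-s/p}\|G_s^+(0,\cdot)\|_{\ell^p}\le C\sum_{0\le u\le L}\min\{1,a_us^\theta\}\exp\bigl(-b\,[a_u(L-s)+(1-a_u)s]\bigr).
\end{align*}
The expression in square brackets is at least $s+u/2$ for $s\le L/4$. It is at least $L/4$ for $L/4\le s\le3L/4$. It is at least $L-s+(L-u-C)/2$ for $s\ge3L/4$. Summing over $u$ and taking the $p$th power, we obtain
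\begin{align*}
F(s):=e^{-s}\|G_s^+(0,\cdot)\|_{\ell^p}^p\le C\bigl(L^{-p}e^{-bs/2}+N^{-b/5}+e^{-b(L-s)}\bigr).
\end{align*}
Integration by parts now gives
\begin{align*}
\E\sum_{j\ge1:\,t_j\le s}G^+_{t_j}(0,S_j)^{p-1}
&=\sum_y\int_0^se^{-r}G_r^+(0,y)^{p-1}\,\dd G_r^+(0,y)=\frac1p\Bigl(F(s)+\int_0^sF(r)\,\dd r\Bigr)\\
&\le C\bigl(L^{-p}+LN^{-b/5}+e^{-b(L-s)}\bigr).
\end{align*}
Apply this at each step $i$ with $s=L-K-t_i\ge0$, and use $\min\{1,z\}\le z^{p-1}$. The mean number of such steps is $O(L)$, and $\sum_i\E e^{-bt_i}<\infty$. Therefore
\begin{align*}
\E\min\{1,\sB_0(L-K)\}\le o(1)+C\bigl(L^{1-p}+L^2N^{-b/5}+e^{-bK}\bigr).
\end{align*}
Proposition~\ref{prop:green} gives Assumption~\ref{ass:U}.
\end{proof}

\end{document}
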